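\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\bm 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\vr}{\operatorname{Var}}
\newcommand{\wW}{\widetilde W}

\title[Fluctuations of Polynomial Chaos]{Fluctuations of Polynomial Chaos without Moment Assumptions}
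\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the distributional limits of polynomials of bounded degree, with arbitrary real coefficients, in i.i.d.\ random variables with an arbitrary distribution $F$. Every limit is a polynomial, of no larger degree, in three independent objects: a sequence with law $F$, a Gaussian sequence, and a Poisson process in which each finite set of points carries its own uniform mark. Earlier descriptions needed either a quadratic form with $\{0,1\}$-valued coefficients and finite variance, or finite moments of all orders. The main step extends Khintchine's theorem on infinitely divisible limits from sums to statistics of any fixed order. It also determines the closure in law of each Poisson chaos, which answers a question of Herry, Malicet, and Poly. Finally, we show that the Poisson process is absent in every degree once it is absent for sums. The proofs use a truncation that preserves the order, a decomposition of kernels along an ultrafilter, and the Aldous--Hoover theorem.
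\end{abstract}

\maketitle

\section{Introduction}

Given i.i.d.\ random variables $X_1,X_2,\ldots$ with distribution $F$ and real polynomials $P_n$ of degree at most $d$ in $N=N_n$ variables, consider the $F$-\emph{polynomial chaos}
\begin{align}\label{eq:Tn}
T_n=P_n(X_1,\ldots,X_N).
\end{align}
We study the limits in law of $T_n$ as $n\to\infty$ with $d$ fixed. Centering and scaling are absorbed into $P_n$, and nothing is assumed about $F$.

For sums the problem is classical \cite{GK}, and for Gaussian quadratic forms it was solved by Sevastyanov \cite{Sev}. Bhattacharya, Das, Mukherjee, and Mukherjee \cite{BDMM} treated normalized quadratic forms with $\{0,1\}$-valued coefficients, for $F$ of mean $0$ and variance $1$. They showed that every limit is an independent sum of a Gaussian, a chi-squared series, and a normal variance mixture, and they asked about general weights and higher degrees. Herry, Malicet, and Poly \cite{HMP} allowed both, for $F$ with finite moments of all orders. In that case every limit is a polynomial in the $X_i$ and in independent Gaussians. For Gaussian $F$, Assaad \cite{Assaad} and Jones \cite{Jones} have since identified the closure of each homogeneous chaos. The following example is typical of this regime.
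\begin{enumerate}
\item[(1)] If $F$ has mean $0$ and variance $1$, then, with $G\sim N(0,1)$ independent of $X_1$,
$$\frac{X_1}{\sqrt n}\sum_{v=2}^nX_v+\frac1n\sum_{2\le u<v\le n}X_uX_v\stackrel D\to X_1G+\tfrac12(G^2-1).$$
\end{enumerate}
Without moments, a few exceptional variables in random positions can survive in the limit. Let $\tau_1<\tau_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.
\begin{enumerate}
\item[(2)] If $F$ is symmetric and $\Pr(|X_1|>t)=t^{-\alpha}$ for $t\ge1$, where $0<\alpha<2$, then
$$n^{-2/\alpha}\sum_{1\le u<v\le n}X_uX_v\stackrel D\to\sum_{a<b}\e_a\e_b(\tau_a\tau_b)^{-1/\alpha},$$
where the $\e_a$ are independent fair signs (cf.\ \cite{AT}).
\end{enumerate}
The coefficients can also create new randomness, attached to pairs of exceptional variables.
\begin{enumerate}
\item[(3)] Let $B_1,\ldots,B_n$ be i.i.d.\ Bernoulli$(1/n)$. For suitable deterministic signs $c_{u,v}$,
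$$\sum_{1\le u<v\le n}c_{u,v}B_uB_v\stackrel D\to\sum_{a<b:\ \tau_b\le1}\e_{ab},$$
with one independent fair sign $\e_{ab}$ for each pair (see the proof of Lemma \ref{lem:realize}).
\end{enumerate}
This leads to the question: \emph{which laws can arise as limits of polynomials of degree $d$ in independent variables, when no moments are assumed?} We show that, in every degree, the mechanisms in these three examples are the only ones.

\subsection{Limiting Distribution of $F$-Polynomial Chaos}

We first define the limits. Take the following independent objects: the sequence $(X_i)$, the Poisson points $(\tau_a)$, i.i.d.\ standard Gaussians $(G_i)$, and i.i.d.\ uniform \emph{marks} $U_T\in[0,1]$ indexed by the finite nonempty sets $T\subset\N$. For a tuple $\bm a=(a_1,\ldots,a_m)$ of distinct positive integers put $U_{\bm a}=(U_{\{a_s:s\in T\}})_{\emptyset\ne T\subseteq[m]}$, where $[m]=\{1,\ldots,m\}$.

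\begin{definition}\label{def:P}
A \emph{jump statistic of order} $m\ge1$ is a sum
$$J(h)=\sum_{\bm a}h(\tau_{a_1},\ldots,\tau_{a_m};U_{\bm a})$$
over all such tuples, where $h$ is Borel and vanishes unless its first $m$ arguments lie in a fixed bounded set. Constants have order $0$. An \emph{elementary polynomial} is a finite sum of products
$$X^\alpha G^\beta J,\qquad|\alpha|+|\beta|+m\le d,\qquad\max_i\alpha_i\le r,$$
where $\alpha,\beta$ are multi-indices and $J$ is a jump statistic of order $m$. Let $\cP_{d,r}(F)$ be the closure of the elementary polynomials under convergence in probability. Define $\cP_d$ in the same way using only $\alpha=0$, and $\cG_{d,r}(F)$ using only $m=0$.
\end{definition}

A product of jump statistics of orders $m$ and $m'$ is a sum of jump statistics of orders at most $m+m'$. The closure is taken on one probability space, so each element of $\cP_{d,r}(F)$ is an almost surely convergent series of elementary polynomials. Say that a polynomial has \emph{type} $(d,r)$ if it has degree at most $d$, and degree at most $r$ in each variable. Thus $r=1$ gives multilinear polynomials, and $r=d$ is no restriction. Our main result is the following.

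\begin{theorem}\label{thm:main}
Let $F$ be any distribution on $\R$, and let the $P_n$ have type $(d,r)$. If $T_n$ converges in law, then its limit is the law of an element of $\cP_{d,r}(F)$. Moreover, there is an $F$ for which, for all $d$ and $r$, the law of every element of $\cP_{d,r}(F)$ is such a limit.
\end{theorem}

The $X_i$ in the limit record the variables that remain individually influential. When there are none, we can describe the limits exactly, in much greater generality. Let $X=(X_1,\ldots,X_N)$ have independent coordinates in standard Borel spaces, with laws that may depend on $i$ and $n$. A statistic has \emph{order at most} $d$ if it has the form
$$W=\sum_{S\subseteq[N],\ |S|\le d}h_S(X_S)$$
with real Borel functions $h_S$. Let $X'$ be an independent copy of $X$, and let $\Delta_iW$ be the change in $W$ when $X_i$ is replaced by $X_i'$. A sequence $W_n$ has \emph{vanishing influences} if
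$$\iota(W_n):=\max_i\Ex[1\wedge|\Delta_iW_n|]\to0.$$

\begin{theorem}\label{thm:khintchine}
A probability measure on $\R$ is the limit law of a sequence of statistics of order at most $d$ with vanishing influences if and only if it is the law of an element of $\cP_d$. Given any $\gamma_n\to0$ in $(0,1)$, the statistics can be chosen to be multilinear polynomials in i.i.d.\ Bernoulli$(\gamma_n)$ variables.
\end{theorem}

By the L\'evy--It\^o decomposition, the laws of elements of $\cP_1$ are the infinitely divisible laws, so the case $d=1$ is Khintchine's theorem \cite{GK}. Functions of Bernoulli$(\gamma_n)$ variables always have vanishing influences. Hence Theorem \ref{thm:khintchine} gives all limits of sparse Bernoulli polynomials, which were studied for $\{0,1\}$-valued quadratic forms in \cite{BMM}. It also settles the question, raised in \cite[Section 1.3]{HMP}, of the closure in law of the Poisson chaoses.

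\begin{corollary}\label{cor:poisson}
Fix $d\ge1$. The weak closure of the set of laws in the $d$-th chaos of a unit rate Poisson process is the set of laws of elements of $\cP_d$. The closure is the same if one allows sums of chaoses of orders at most $d$, over arbitrary $\sigma$-finite intensities on standard Borel spaces.
\end{corollary}

\begin{remark}
Marks indexed by sets appear in the generalized $U$-statistics of Janson and Nowicki \cite{JN}. For $d=2$ they appear in Kallenberg's exchangeable random measures \cite[Chapter 9]{Kal} and in the sampling limits of sparse graphs \cite{BCCV}. Proposition \ref{prop:marks} shows that they cannot be omitted here.
\end{remark}

\subsection{Characterizing the Absence of Jumps}

An array $\xi_{n,i}$, independent within rows, is \emph{infinitesimal} if $\max_i\Pr(|\xi_{n,i}|>\eta)\to0$ for every $\eta>0$. Say that $F$ has \emph{property} $(\mathrm G_r)$ if the following holds. Whenever $R_{n,i}(X_i)$ is an infinitesimal array, with polynomials $R_{n,i}$ of degree at most $r$, every limit law of $\sum_iR_{n,i}(X_i)-c_n$ with constants $c_n$ is Gaussian (possibly degenerate). In other words, sums produce no jumps.

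\begin{theorem}\label{thm:nojumps}
Fix $r\ge1$.
\begin{enumerate}
\item[$(1)$] If $F$ has property $(\mathrm G_r)$, then for every $d$, every limit law of \eqref{eq:Tn} with $P_n$ of type $(d,r)$ is the law of an element of $\cG_{d,r}(F)$.
\item[$(2)$] Suppose that $F$ is nondegenerate and
\begin{align}\label{eq:dan}
t^{2r}\,\Pr(|X_1|>t)=o\big(\Ex[X_1^{2r}\ind\{|X_1|\le t\}]\big)\quad\text{as }t\to\infty.
\end{align}
Then $F$ has property $(\mathrm G_r)$, and these limit laws are exactly the laws of elements of $\cG_{d,r}(F)$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:dan} holds if $\Ex[X_1^{2r}]<\infty$. For $r=1$ it says that $F$ is in the domain of attraction of the normal law. So the conclusion of \cite{HMP} needs at most $2d$ moments, and for multilinear polynomials it extends to laws of infinite variance. (The multilinear case with finite variance can also be derived from \cite{HMP} by truncation.)

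\subsection{Asymptotic Notation}

In the proofs, objects depend on $n$, which is usually suppressed. We fix a free ultrafilter $\omega$ on $\N$. Unless stated otherwise, $\lim$, $o(1)$, $o_P(1)$, and convergence in law are taken along $\omega$. We write $a=O(1)$ if $\lim|a|<\infty$, and call $W$ \emph{tight} if $\lim\Pr(|W|>M)\to0$ as $M\to\infty$. Countably many tight sequences converge jointly in law, and ordinary limits are unchanged. We often use the \emph{diagonal principle}: if $a_n(j)=o(1)$ for each fixed $j$, then $a_n(j_n)=o(1)$ for some $j_n\to\infty$. The letters $C$ and $c$ denote positive constants independent of $n$.

\subsection*{Organization}
Section \ref{sec:examples} looks more closely at degree two. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:khintchine} and Corollary \ref{cor:poisson}, and Section \ref{sec:nojumps} proves Theorem \ref{thm:nojumps}. Section \ref{sec:open} lists what remains open. Two technical lemmas are deferred to Appendix \ref{sec:appendix}.

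\section{Examples}\label{sec:examples}

\begin{example}[Quadratic forms]
The limits found in \cite{BDMM} can be written as
$$\sum_sX_s\langle b_s,G'\rangle+\rho G_0+\frac12\sum_s\rho_s(G_s^2-1),$$
where $b_s\in\ell^2$, and $G_0$ and the sequence $G'$ are further independent standard Gaussians. They belong to $\cG_{2,1}(F)$. For adjacency matrices, \cite{BDMM} also expresses the parameters through co-degrees and eigenvalues, and we do not rederive that. With general weights the three sums can share Gaussians, as in example (1), and terms $X_sX_t$ occur. For general $F$, Theorem \ref{thm:main} adds only terms of the forms
$$\sum_ah(\tau_a;U_{\{a\}}),\quad X_s\sum_ah(\tau_a;U_{\{a\}}),\quad G_s\sum_ah(\tau_a;U_{\{a\}}),\quad\sum_{a\ne b}h(\tau_a,\tau_b;U_{\{a\}},U_{\{b\}},U_{\{a,b\}}).$$
\end{example}

One might expect ordinary Wiener--Poisson polynomials to suffice. They do not. Let $\cP_2^\circ$ be defined like $\cP_2$, with functions $h$ that ignore the marks of pairs.

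\begin{proposition}\label{prop:marks}
Let $M=\#\{a:\tau_a\le1\}$ and $S=\sum_{a<b\le M}\e_{ab}$, with independent fair signs $\e_{ab}$. The element $Q=M+\sqrt2\binom M2+\sqrt3S$ of $\cP_2$ does not have the law of an element of $\cP_2^\circ$.
\end{proposition}

\begin{proof}
Suppose $Q'\in\cP_2^\circ$ has the law of $Q$, and let $\Pi$ be the Poisson process $(\tau_a,U_{\{a\}})_a$. Given $\Pi$, the variable $Q'$ is a Gaussian polynomial, so it is constant or has no atoms \cite{Janson}. Since $Q'$ takes countably many values, it is a function of $\Pi$. Fixing $G$, we see that it is an almost sure limit of $U$-statistics of $\Pi$ of order at most two. Hence its third-order add-one differences vanish almost everywhere.

Write $Q'=M'+\sqrt2\binom{M'}2+\sqrt3S'$ with integers $M',S'$. By rational independence, the third differences of $M'$, $(M')^2$, and $S'$ all vanish. So these variables lie in the chaoses of order at most two \cite[Chapter 18]{LP}. A second-order component of $M'$ would give $(M')^2$ a fourth-order component, so $M'$ has order one. By uniqueness of the L\'evy measure, $M'=\Pi(A)$ for a set $A$ of measure $1$. Since $S'=0$ when $M'\le1$, we get $S'=\sum_{\{x,y\}\subset\Pi\cap A}s(x,y)$ for a deterministic symmetric $s$.

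Conditioning on $M'=2$ gives $s=\pm1$. Conditioning on $M'=3$, the second moment gives $3+6\int_A(\int_As(x,y)\,dy)^2dx=3$, so the marginals of $s$ vanish. Conditioning on $M'=4$, the fourth moment of $S'$ then exceeds that of $S$ by
$$72\int_{A^4}s(x,y)s(y,z)s(z,w)s(w,x).$$
This integral is the sum of the fourth powers of the eigenvalues of $s$, so it is positive. This is a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:khintchine}}\label{sec:main}

We work with the general independent variables of Theorem \ref{thm:khintchine}. Adding unused variables, we assume $N\to\infty$. Put $\|W\|_0=\lim\Ex[1\wedge|W|]$. Let $\cD_k$ be the space of tight sequences of order at most $k$ with $\iota(W)=o(1)$. Then $\cD_k\cD_l\subseteq\cD_{k+l}$, and multiplication of tight sequences is continuous for $\|\cdot\|_0$. The proof has four steps.
\begin{enumerate}
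\item We approximate tight statistics by square integrable ones of the same order, and remove influential variables (Section \ref{sec:reduce}).
\item We define Gaussian generators and jump generators, and show that polynomials in them are dense in $\cD_k$ (Sections \ref{sec:gen} and \ref{sec:dense}).
\item We find the joint limit of countably many generators (Section \ref{sec:joint}).
\item We restore the influential variables and prove the converse statements (Section \ref{sec:complete}).
\end{enumerate}
Step (2) borrows an idea used for Gaussian polynomials by Assaad \cite{Assaad} and Jones \cite{Jones}, with precursors in \cite{DS,HMP}: in a Hilbert space of sequences of kernels, consider the elements orthogonal to all products. In their setting these elements are asymptotically Gaussian. Here they need not be, and the jump generators account for the difference.

\subsection{Reduction to Square Integrable Statistics}\label{sec:reduce}

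The first lemma is proved in Appendix \ref{sec:appendix}. It takes the place of all moment assumptions.

\begin{lemma}\label{lem:trunc}
Let $W$ have order at most $d$, and suppose $\Pr(|W|>M)\le\e$, where $M,\e>0$.
\begin{enumerate}
\item[$(1)$] There is $\wW$ of order at most $d$ with $\Pr(\wW\ne W)\le C_d\,\e$ and $\|\wW\|_2\le C_{d,\e}M$.
\item[$(2)$] For all $L>0$, $\Pr(\sum_i(\Delta_iW)^2>LM^2)\le C_d(\e+1/L)$.
\end{enumerate}
\end{lemma}

Let $\Ex_i$ denote integration in $X_i$, and put $D_iW=W-\Ex_iW$ and $\Inf_i(W)=\Ex(D_iW)^2$. If $W$ has order at most $d$, the Hoeffding decomposition gives $\sum_i\Inf_i(W)\le d\,\Ex W^2$.

A \emph{restriction} $\rho$ is a sequence of index sets $B$ of bounded size, together with values $x_B$. We write $W^\rho$ for $W$ with $X_B$ frozen at $x_B$. A family $\mathcal R$ of restrictions is \emph{rich} if it contains the empty restriction and has the following property. For $\rho\in\mathcal R$, further index sets $B'$ of bounded size, and $\delta>0$, there are sets of values $x_{B'}$, of probability at least $1-\delta$, such that every extension of $\rho$ by such values lies in $\mathcal R$. We need two examples.
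\begin{enumerate}
\item[(R1)] If the $X_i$ have a fixed law $F$, the restrictions with $x_B=O(1)$ form a rich family.
\item[(R2)] If $W\in\cD_k$, the restrictions with $\|W^\rho-W\|_0=0$ form a rich family. Indeed, $\iota(W^\rho)=o(1)$. Freezing $B'$ at random values changes $W^\rho$ by at most $|B'|\iota(W^\rho)$ in truncated mean, and Markov's inequality applies.
\end{enumerate}
The next argument is in the spirit of regularity lemmas for Boolean polynomials \cite{DSTW}.

\begin{lemma}\label{lem:freeze}
Let $W$ be tight of order at most $d$, let $\mathcal R$ be rich, and let $\e>0$. There are $\rho\in\mathcal R$ and $W'$ of order at most $d$ such that $\|W'\|_2=O(1)$, $\max_i\Inf_i(W')=o(1)$, and $\|W^\rho-W'\|_0\le3\e$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc}, choose $\wW$ of order at most $d$ with $\lim\Pr(\wW\ne W)\le\e$ and $\lim\Ex\wW^2<K<\infty$. Put $c=\e/((d+1)K)$ and
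$$\Psi(\rho)=\lim\Big\{\Pr(\wW^\rho\ne W^\rho)+c\,\Ex(\wW^\rho)^2+c\sum_i\Inf_i(\wW^\rho)\Big\}.$$
The empty restriction has $\Psi\le2\e$. So we can choose $\rho\in\mathcal R$ with $\Psi(\rho)\le2\e$ and $\Psi(\rho)\le\inf_{\mathcal R}\Psi+c\e^2$.

Let $B_L$ consist of the $L$ unfrozen indices with the largest influence on $\wW^\rho$, and let $s_L$ be the sum of their influences. Freezing $B_L$ at random values preserves the means of the first two terms of $\Psi$, and lowers the mean of the third by $cs_L$. All terms are nonnegative, so richness gives $\inf_{\mathcal R}\Psi\le(\Psi(\rho)-c\lim s_L)/(1-\delta)$ for every $\delta\in(0,1)$. Hence $\lim s_L\le\e^2$ for each fixed $L$, and therefore also for some $L=L_n\to\infty$.

For this $L$, let $W'$ be $\wW^\rho$ integrated over $X_{B_L}$. The Efron--Stein inequality gives $\|W'-\wW^\rho\|_2^2\le s_L$. Also $\max_i\Inf_i(W')\le L^{-1}\sum_i\Inf_i(\wW^\rho)=o(1)$.
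\end{proof}

\subsection{The Generators}\label{sec:gen}

Let $\Omega$ be the disjoint union of the state spaces $\Omega_i$ of the $X_i$, and let $\mu$ be the sum of their laws. A point of $\Omega_i$ has \emph{index} $i$. For a kernel $f\in L^2(\mu^k)$ put
$$\Sigma(f)=\sum_{i_1,\ldots,i_k\text{ distinct}}f(X_{i_1},\ldots,X_{i_k}).$$
A kernel is \emph{canonical} in a variable if its integral in that variable over each $\Omega_i$ is zero. Let $\pi$ be the orthogonal projection onto the kernels that are symmetric, canonical in each variable, and zero when an index is repeated. Put $I_k(f)=\Sigma(\pi f)$. Then $\|I_k(f)\|_2^2=k!\|\pi f\|^2$, and $\Sigma(f)-I_k(f)$ has order at most $k-1$.

A \emph{configuration} is a finite subset of $\Omega$ whose points have distinct indices. Configurations are \emph{disjoint} if they have no index in common. Let $\nu$ be the measure on configurations that is induced by $\mu^w/w!$ on those with $w$ points, with $\nu(\{\emptyset\})=1$. A configuration $p$ is \emph{present} if $p\subseteq\{X_1,\ldots,X_N\}$. We write $X^p$ for $X$ with the points of $p$ \emph{planted} in their coordinates, and $X^{\bm p}$ when a tuple $\bm p=(p_1,\ldots,p_t)$ of disjoint configurations is planted. By independence, for nonnegative $H$,
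\begin{align}\label{eq:mecke}
\Ex\sum_{\bm p\text{ disjoint and present}}H(\bm p,X)=\int_{\bm p\text{ disjoint}}\Ex H(\bm p,X^{\bm p})\,d\nu^t(\bm p).
\end{align}

Let $V$ be a set of nonempty configurations of size at most $d$. We call its members \emph{particles}, and write $\Xi$ for the set of present particles. Put
$$m_V(u)=\nu\{v\ne\emptyset:v\text{ is disjoint from }u,\ u\cup v\in V\}.$$
We say that $V$ is \emph{spread} if
\begin{align}\label{eq:spread}
\nu(V)=O(1),\qquad\sup_{u\ne\emptyset}m_V(u)=o(1),\qquad\max_i\nu\{p\in V:p\text{ uses the index }i\}=o(1).
\end{align}
Subsets and finite unions of spread sets are spread.

\begin{lemma}\label{lem:spread}
Let $V$ be spread and $t\ge1$. Then $\Ex|\Xi|^t=O(1)$. The expected number of $t$-tuples of distinct present particles that are not pairwise disjoint is $o(1)$. The $\nu^t$-measure of the tuples in $V^t$ that are not pairwise disjoint is also $o(1)$.
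\end{lemma}

\begin{proof}
Given that $q$ is present, the expected number of present particles not contained in $q$ is at most $\sum_{u\subseteq q}m_V(u)=O(1)$. Those that meet $q$ contribute $o(1)$. At most $2^{|q|}$ particles are contained in $q$. Choosing particles one at a time gives the first claim. If two distinct present particles share an index, then they intersect, and one of them is not contained in the other. Choosing these two first gives the second claim. The third follows from the last condition in \eqref{eq:spread}.
\end{proof}

\begin{definition}\label{def:gen}
Let $V$ be spread, let $m+l\ge1$, and let $g$ be a kernel on $V^m\times\Omega^l$ with norm $O(1)$ in $L^2(\nu^m\times\mu^l)$. Assume that $g(\bm p;x)$ is symmetric and canonical in $x_1,\ldots,x_l$, and vanishes unless $\bm p$ and $x$ together consist of $k$ points with distinct indices. Assume also, for each nonempty $T\subseteq[l]$:
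\begin{enumerate}
\item[(D)] the norm of $g$ in all variables other than $x_T$ is $o(1)$, uniformly in $x_T$;
\item[(P)] as an integral operator between the variables $x_T$ and all other variables, $g$ has operator norm $o(1)$, except when $m=0$ and $T=[l]$.
\end{enumerate}
Put $Y(\bm p)=Y(\bm p;X)=\Sigma(g(\bm p;\cdot))$, with $Y=g$ if $l=0$. If $m=0$, we call $Y$ a \emph{Gaussian generator}. If $m\ge1$, we call $J=\sum_{\bm p\in\Xi^m}Y(\bm p)$ a \emph{jump generator} with $m$ particles. In both cases the \emph{weight} is $k$.
\end{definition}

Note that $Y(\bm p)$ does not depend on the coordinates used by $\bm p$. Moreover, uniformly over configurations $q$ of bounded size,
\begin{align}\label{eq:plantY}
\int\Ex|Y(\bm p;X^q)-Y(\bm p;X)|^2\,d\nu^m(\bm p)=o(1).
\end{align}
Indeed, the terms of $Y(\bm p;X^q)$ that involve $q$ form boundedly many canonical sums. Their kernels are restrictions of $g(\bm p;u,\cdot)$ with $\emptyset\ne u\subseteq q$, and these have norm $o(1)$ by (D). Averaging over the points of $q$ gives the same bound for the corresponding terms of $Y(\bm p;X)$.

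A generator of weight $k$ belongs to $\cD_k$. For $m=0$ this follows from \eqref{eq:plantY}. For $m\ge1$ we have $J^2\le|\Xi|^m\sum_{\bm p\in\Xi^m}Y(\bm p)^2$, and the last sum has mean $O(1)$ by \eqref{eq:mecke}. So $J$ is tight. With probability $1-o(1)$, uniformly in $i$, resampling $X_i$ leaves $\Xi$ unchanged and no present particle uses $i$. On this event the same inequality for $\Delta_iJ$, with \eqref{eq:plantY}, shows that $\iota(J)=o(1)$.

The following lemma is proved in Appendix \ref{sec:appendix}. Its first part is a central limit theorem of the kind proved by de Jong \cite{dJ}.

\begin{lemma}\label{lem:diagram}
$(1)$ Any finite family of Gaussian generators converges jointly to a centered Gaussian vector.

$(2)$ If $m\ge1$ and $\Gamma_{ij}=\int D_iY(\bm p)D_jY(\bm p)\,d\nu^m(\bm p)$, then $\Ex\sum_{i,j}\Gamma_{ij}^2=o(1)$.
\end{lemma}

\subsection{Density of the Generators}\label{sec:dense}

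Let $\cQ_k$ be the $\|\cdot\|_0$-closure in $\cD_k$ of the span of products of generators of total weight at most $k$. The empty product is $1$. Clearly $\cQ_k\cQ_l\subseteq\cQ_{k+l}$.

\begin{proposition}\label{prop:dense}
$\cQ_k=\cD_k$ for $0\le k\le d$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $\mathbb H_k$ consist of the sequences of kernels $f\in L^2(\mu^k)$ with $\|f\|=O(1)$ and
\begin{align}\label{eq:hubfree}
\max_i\big\|f\,\ind\{\text{some variable has index }i\}\big\|=o(1),
\end{align}
modulo sequences of norm $o(1)$. This is a closed subspace of the Hilbert ultraproduct of the spaces $L^2(\mu^k)$. It is invariant under $\pi$, and $I_k$ maps it continuously into $\cD_k$. By Lemma \ref{lem:freeze} with (R2) and the Hoeffding decomposition, the sums $\sum_{j\le k}I_j(f_j)$ with $f_j\in\mathbb H_j$ are dense in $\cD_k$. So it suffices to show that the closed subspace
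$$\mathbb K=\{f\in\mathbb H_k:I_k(f)\in\cQ_k\}$$
is all of $\mathbb H_k$. Suppose that $f\ne0$ is orthogonal to $\mathbb K$. Since $f-\pi f\in\mathbb K$, we may take $f=\pi f$.

\emph{Step 1: operator norms.} Let $g\in\mathbb H_a$ and $h\in\mathbb H_{k-a}$, where $0<a<k$. The difference $I_a(g)I_{k-a}(h)-I_k(g\otimes h)$ is tight, has vanishing influences, and has order at most $k-1$. By induction, $g\otimes h\in\mathbb K$.

Now regard $f$ as an operator between $a$ of its variables and the other $k-a$, and let $\sigma$ be its norm. If $\lim\sigma>0$, then its top singular vectors $g=fh/\sigma$ and $h=f^*g/\sigma$ inherit \eqref{eq:hubfree} from $f$. But then $\langle f,g\otimes h\rangle=\sigma$ contradicts $f\perp\mathbb K$. Hence all these operator norms are $o(1)$.

\emph{Step 2: choice of particles.} Consider disjoint nonempty sets $T_1,\ldots,T_m\subseteq[k]$ and spread sets $V_a$ of configurations of size $|T_a|$, such that
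$$f'=f\prod_{a=1}^m\ind\{x_{T_a}\in V_a\}\quad\text{satisfies}\quad\lim\|f'\|>0.$$
The choice $m=0$ is allowed. Choose $m$ maximal, and let $R=[k]\setminus\bigcup_aT_a$. Call $A\subseteq\Omega^T$ \emph{null} if $\|f'\ind\{x_T\in A\}\|=o(1)$. We claim that for each nonempty $T\subseteq R$, every $A\subseteq\Omega^T$ of measure $O(1)$ is null.

Otherwise take a counterexample with $T$ minimal. We may assume that $A$ is symmetric and that its tuples have distinct indices. Fix $\delta>0$. For $\emptyset\ne T'\subsetneq T$, the points $x_{T'}$ whose section in $A$ has measure above $\delta$ form a set of measure $O(1)$. This set is null by minimality. Likewise, only $O(1)$ indices are used by a part of $A$ of measure above $\delta$, and the tuples using these indices are null by \eqref{eq:hubfree}. By the diagonal principle, both statements hold for some $\delta=o(1)$. Remove from $A$ all tuples that contain such an $x_{T'}$ or such an index. What remains is a spread set that is not null. This contradicts the maximality of $m$, and proves the claim.

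\emph{Step 3: a generator correlated with $f$.} For nonempty $T\subseteq R$ and fixed $\delta>0$, the set $A_T=\{x_T:\|f'(x_T,\cdot)\|>\delta\}$ has measure at most $\|f'\|^2/\delta^2$, so it is null. The same holds for some $\delta=o(1)$. Multiply $f'$ by $\prod_T\ind\{x_T\notin A_T\}$, and then center it in each variable of $R$ on each $\Omega_i$. Call the result $g$. Since $f'$ is canonical in these variables, $\|g-f'\|=o(1)$.

Regard $g$ as a function of $m$ particles in $\bigcup_aV_a$ and of $x_R$. It satisfies (D) with the bound $2^k\delta$. It satisfies (P) by Step 1, because the indicators defining $f'$ do not involve $x_R$ and so cannot increase these operator norms. Thus $\Sigma(g)$ is a constant multiple of a generator of weight $k$. Since $I_k(g)-\Sigma(g)\in\cD_{k-1}$, we obtain $g\in\mathbb K$. But $\lim\langle f,g\rangle=\lim\|f'\|^2>0$, a contradiction.
\end{proof}

\subsection{Joint Distribution of the Generators}\label{sec:joint}

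Call a statistic $Z$ \emph{insensitive} if, for every spread set $V$,
\begin{align}\label{eq:insens}
\int_V\Ex[1\wedge|Z(X^p)-Z(X)|]\,d\nu(p)=o(1).
\end{align}
Gaussian generators are insensitive by \eqref{eq:plantY}. So is a single real variable $X_{i_n}$, by \eqref{eq:spread}.

We use the Aldous--Hoover theorem in the following form \cite[Theorem 7.22 and Lemma 7.35]{Kal}. Consider a random array with values in a standard Borel space, indexed by the tuples $\bm a$ of at most $d$ distinct positive integers. Suppose that its law is invariant under permutations of $\N$, and that it is \emph{dissociated}, meaning that its restrictions to disjoint subsets of $\N$ are independent. Then it has the law of $(\mathsf f_{|\bm a|}(U_{\bm a}))_{\bm a}$ for some Borel functions $\mathsf f_1,\ldots,\mathsf f_d$.

\begin{proposition}\label{prop:joint}
Let $Z$ be a countable family of tight insensitive statistics. Let $J_1,J_2,\ldots$ be jump generators with $m_1,m_2,\ldots$ particles. Then there are jump statistics $J(h_j)$ of order $m_j$ such that
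$$\big(Z,(J_j)_{j\ge1}\big)\stackrel D\to\big(Z_\infty,(J(h_j))_{j\ge1}\big),$$
where $Z_\infty$ is independent of $(\tau,U)$.
\end{proposition}

\begin{proof}
Extending kernels by zero, we may suppose that $J_j$ is built from $Y_j$ and a spread set $V_j$, with $V_1\subseteq V_2\subseteq\cdots$. Give the \emph{label} $j$ to the particles in $A_j=V_j\setminus V_{j-1}$, where $V_0=\emptyset$, and put $\lambda_j=\lim\nu(A_j)$. If $\lambda_j=0$, then with probability $1-o(1)$ no particle of $A_j$ is present, and we discard $A_j$. If no label remains, take all $h_j=0$.

Fix $L$, and put $V=V_L$ and $\lambda=\lambda_1+\cdots+\lambda_L$. For $\bm p\in V^t$, let $\bm Y(\bm p)$ list the labels of $p_1,\ldots,p_t$ and the values $Y_j(p_{a_1},\ldots,p_{a_{m_j}})$, for $j\le L$ and distinct $a_1,\ldots,a_{m_j}\in[t]$. Let $\phi$ be a bounded function of this list, with bounded first and second derivatives in the real entries. Put
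$$\Phi=\Phi(X)=\int_{V^t}\phi(\bm Y(\bm p))\,d\nu^t(\bm p).$$

\emph{Step 1: $\vr\Phi=o(1)$.} We argue as in second order Poincar\'e inequalities \cite{Chatterjee}. Let $\Phi_i$ be obtained from $\Phi$ by replacing each real entry $Y$ by $\Ex_iY$. Since $\Phi_i$ does not depend on $X_i$, the Efron--Stein inequality gives $\vr\Phi\le\sum_i\Ex(\Phi-\Phi_i)^2$. By Taylor's formula,
$$|\Phi-\Phi_i|\le\sum_Y\big(|\langle\partial_Y\phi(\bm Y),D_iY\rangle|+C\|D_iY\|^2\big),$$
with inner products in $L^2(V^t,\nu^t)$. The Gram matrix $\Gamma$ of $(D_iY)_i$ is a bounded multiple of the matrix in Lemma \ref{lem:diagram}(2). For any vector $v$ we have $\sum_i\langle v,D_iY\rangle^2\le\|v\|^2\|\Gamma\|_{\mathrm{HS}}$, and also $\sum_i\|D_iY\|^4\le\|\Gamma\|_{\mathrm{HS}}^2$. Therefore
$$\vr\Phi\le C\sum_Y\Ex\big[\|\Gamma\|_{\mathrm{HS}}+\|\Gamma\|_{\mathrm{HS}}^2\big]=o(1).$$

\emph{Step 2: the present particles.} Let $\psi$ be a bounded Lipschitz function of finitely many coordinates of $Z$, and let $\Xi^t_{\ne}$ be the set of $t$-tuples of distinct present particles. We claim that
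\begin{align}\label{eq:factorial}
\Ex\Big[\psi(Z)\sum_{\bm p\in\Xi^t_{\ne}}\phi(\bm Y(\bm p))\Big]=\Ex\psi(Z)\,\Ex\Phi+o(1).
\end{align}
By Lemma \ref{lem:spread} and \eqref{eq:mecke}, the left side is, up to $o(1)$, the integral over disjoint $\bm p\in V^t$ of $\Ex[\psi(Z(X^{\bm p}))\phi(\bm Y(\bm p;X^{\bm p}))]$. Each real entry of $\bm Y$ ignores the coordinates of its own particles. By \eqref{eq:plantY}, planting the other particles changes it negligibly.

To remove the planting from $Z$, let $b(X)=\int_V1\wedge|\psi(Z(X^p))-\psi(Z(X))|\,d\nu(p)$. Then $b\le\nu(V)$ and $b=o_P(1)$. For each $s$, \eqref{eq:mecke} and Lemma \ref{lem:spread} bound the integral of $\Ex b(X^{\bm p})$ over disjoint $\bm p\in V^s$ by $\Ex[|\Xi|^sb]=o(1)$. So the particles can be removed one at a time. The left side of \eqref{eq:factorial} is thus $\Ex[\psi(Z)\Phi]+o(1)$, and Step 1 proves the claim.

Now use $\ind\{|\Xi|=t\}=\sum_{s\ge0}(-1)^s\binom{|\Xi|-t}s$ for $|\Xi|\ge t$, and apply \eqref{eq:factorial} with $t+s$ particles. By the Bonferroni inequalities, stopping before the term $s$ causes an error of at most $C\lambda^{t+s}/s!$ in the limit. Hence
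\begin{align}\label{eq:poissonlaw}
\lim\Ex\Big[\psi(Z)\frac{\ind\{|\Xi|=t\}}{t!}\sum_{\bm p\in\Xi^t_{\ne}}\phi(\bm Y(\bm p))\Big]=\lim\Ex\psi(Z)\cdot\frac{e^{-\lambda}}{t!}\lim\Ex\Phi.
\end{align}
So the present particles, listed in random order, give an array that is asymptotically independent of $Z$. Its limit is that of a Poisson$(\lambda)$ number of particles drawn independently from $\nu(\cdot\mid V)$, independently of $X$.

\emph{Step 3: the marks.} Fix a probability distribution that charges every remaining label. Independently of $X$, draw i.i.d.\ particles $p_1,p_2,\ldots$ by choosing a label $j$ from this distribution and then sampling from $\nu(\cdot\mid A_j)$. If $\nu(A_j)=0$, use a dummy particle on which all kernels vanish. For fixed $j$, this affects only a set of $n$ not in $\omega$.

To each tuple $\bm a$ of $m$ distinct integers attach the sequence $(Y_j(p_{a_1},\ldots,p_{a_m}))_{j:m_j=m}$, together with the label of $p_{a_1}$ if $m=1$. The real entries are bounded in $L^2$, so this array has a limit in law, and the limit is invariant under permutations. Given $X$, the restrictions to disjoint subsets of $\N$ are independent. By Step 1, their conditional laws are asymptotically deterministic. So the limit is dissociated, and has a representation $(\mathsf f_{|\bm a|}(U_{\bm a}))_{\bm a}$. In it, the label of $a$ is a function of $U_{\{a\}}$.

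Take consecutive intervals $\Lambda_j$ of lengths $\lambda_j$, starting at $0$. Choose Borel maps $\zeta_j$ that carry the uniform law to the uniform law conditioned on the label being $j$. If $\tau_a\in\Lambda_j$, replace the mark $U_{\{a\}}$ by $\zeta_j(U_{\{a\}})$. Let $h_j$ be the component of $\mathsf f_{m_j}$ corresponding to $Y_j$, evaluated at the modified marks, and set $h_j=0$ unless all its points lie in $\Lambda_1\cup\cdots\cup\Lambda_j$.

For each $L$, the Poisson points in $\Lambda_1\cup\cdots\cup\Lambda_L$ then carry exactly the limiting array described after \eqref{eq:poissonlaw}. Since $J_1,\ldots,J_L$ are sums of entries of the array of present particles, the proposition follows.
\end{proof}

\subsection{Completing the Proofs}\label{sec:complete}

We begin with the construction needed for the converse statements. Its limits are ordinary limits as $\gamma\to0$.

\begin{lemma}\label{lem:realize}
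Let $Q_s\in\cP_{d_s}$ be finitely many elementary polynomials with bounded functions $h$. There are multilinear polynomials of degrees at most $d_s$, in $O(\gamma^{-3/2})$ i.i.d.\ Bernoulli$(\gamma)$ variables, that converge jointly in law to $(Q_s)$. The sum of the absolute values of their coefficients is $O(\gamma^{-C})$.
\end{lemma}

\begin{proof}
Replace each $G_i$ by the standardized sum of its own block of $\lceil\gamma^{-3/2}\rceil$ Bernoulli variables. Suppose all the functions $h$ vanish for points beyond $\lambda$, and take $\lfloor\lambda/\gamma\rfloor$ further Bernoulli variables $B_i$. Draw independent uniform variables $t_i\in[0,\lambda]$ and $u_T\in[0,1]$, and replace each $J(h)$ by
$$\sum_{\bm i\text{ distinct}}h(t_{i_1},\ldots,t_{i_m};u_{\bm i})B_{i_1}\cdots B_{i_m}.$$
With $(t,u)$ random, these sums converge jointly to the $J(h)$, because $\sum_iB_i$ is asymptotically Poisson$(\lambda)$.

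Two independent copies of $(B_i)$ have disjoint supports with probability $1-O(\gamma)$, and they then use disjoint parts of $(t,u)$. So the conditional expectation, given $(t,u)$, of any bounded test function has variance $O(\gamma)$. Using a countable convergence-determining family of test functions, we can therefore fix deterministic values of $(t,u)$ and keep the convergence. Finally, multiply out and use $B^2=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:khintchine}]
A convergent sequence $W$ as in the theorem lies in $\cD_d$. By Proposition \ref{prop:dense}, there are polynomials $W^{(s)}$ in the generators, of weight at most $d$, with $\|W-W^{(s)}\|_0\to0$. Only countably many generators occur. Apply Proposition \ref{prop:joint}, with $Z$ the family of Gaussian generators. By Lemma \ref{lem:diagram}(1) and Gram--Schmidt, the coordinates of $Z_\infty$ can be realized as finite linear combinations of the $G_i$.

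Every generator has weight at least one, and a jump generator with $m$ particles has weight at least $m$. So the $W^{(s)}$ converge jointly in law to elements $Q^{(s)}$ of $\cP_d$. Since $\Ex[1\wedge|Q^{(s)}-Q^{(s')}|]=\|W^{(s)}-W^{(s')}\|_0$, the $Q^{(s)}$ converge in probability to some $Q\in\cP_d$. The limit law of $W$ is the law of $Q$.

Conversely, elementary polynomials with bounded $h$ are dense in $\cP_d$. Lemma \ref{lem:realize} and a diagonal choice give the required Bernoulli polynomials. Their influences satisfy $\iota\le2\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F$ has finite support, first reduce each exponent below the size of the support. This preserves the type, and the polynomial is unchanged almost surely. In all cases the monomials $X_B^\alpha$ that can occur are now linearly independent. By compactness of the unit sphere, there is $c>0$, depending only on $F$, $d$, and $|B|$, such that
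\begin{align}\label{eq:indep}
\Pr\Big(\Big|\sum_\alpha b_\alpha X_B^\alpha\Big|>c|b|\Big)>c\qquad\text{for all }b\ne0.
\end{align}

We claim that a tight polynomial $W$ of type $(d,r)$ is a $\|\cdot\|_0$-limit of finite sums of products $X^\alpha D$, where $D\in\cD_{d-|\alpha|}$ and $\max_i\alpha_i\le r$. Here $X^\alpha$ is a monomial in variables that occur in $W$, whose indices may depend on $n$. We use induction on $d$, the case $d=0$ being clear.

By Lemma \ref{lem:freeze} with (R1), there is a restriction $\rho$ with $x_B=O(1)$ such that $W^\rho$ is within $3\e$ of $\cD_d$. Write $W=\sum_\alpha X_B^\alpha W_\alpha$, where $W_\alpha$ has type $(d-|\alpha|,r)$ and does not involve $X_B$. By \eqref{eq:indep}, each $W_\alpha$ is tight. Now
$$W-W^\rho=\sum_{\alpha\ne0}(X_B^\alpha-x_B^\alpha)W_\alpha,$$
and the induction hypothesis applies to each $W_\alpha$ on the right. Since $\e$ is arbitrary, the claim follows.

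By Proposition \ref{prop:dense}, $T_n$ is therefore approximated by polynomials in the generators and in countably many variables $X_{i_n(1)},X_{i_n(2)},\ldots$. Two index sequences are either equal or different on a set in $\omega$, so we may take them distinct. Resampling finitely many variables changes a Gaussian generator by $o_P(1)$. Hence these variables converge to an i.i.d.\ sequence with law $F$, independent of the limits of the Gaussian generators. Include them in $Z$ in Proposition \ref{prop:joint}. The argument for Theorem \ref{thm:khintchine} now gives a limit in $\cP_{d,r}(F)$.

For the last assertion we use a universal law in the style of Doeblin. Let $F$ give mass $\gamma_k=2^{-3^k}$ to $a_k=2^{4^k}$ for $k\ge1$, and the remaining mass to $0$. Take an elementary polynomial $\sum_\alpha X^\alpha Q_\alpha$ with bounded functions $h$. Realize the $Q_\alpha$ by Lemma \ref{lem:realize}, using $B_i=\ind\{X_i=a_k\}$ for indices $i$ not occurring in the $X^\alpha$.

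With probability $1-O(\gamma_k^{-3/2}\gamma_{k+1})\to1$, none of these $X_i$ exceeds $a_k$. On this event $|X_i/a_k-B_i|\le a_{k-1}/a_k$. Substituting $X_i/a_k$ for $B_i$ then changes each multilinear polynomial by $O(\gamma_k^{-C}a_{k-1}/a_k)$, which tends to $0$ as $k\to\infty$. The resulting polynomials have type $(d,r)$, and a diagonal choice covers the closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
A $\sigma$-finite intensity on a standard Borel space is the image of Lebesgue measure on an interval. So it suffices to consider the process $\Pi=\{\tau_a\}$. A multiple integral of order $k\le d$, with a bounded kernel of bounded support, is a linear combination of jump statistics of orders at most $k$. Hence the chaoses of order at most $d$ lie in $\cP_d$. The laws of elements of $\cP_d$ form a weakly closed set, because by Theorem \ref{thm:khintchine} they are all the limits of a class of sequences that is stable under diagonal choices.

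Conversely, in Lemma \ref{lem:realize} replace the Bernoulli variables by the counts of $\Pi$ in disjoint intervals of length $\gamma$. This costs $O(\gamma^{1/2})$ in total variation, and gives a sum of multiple integrals of orders $k\le d$. Take $d$ further disjoint intervals $A$ of length $\gamma$, and multiply the term of order $k$ by $d-k$ of the factors $1-\Pi(A)/\gamma$. The new sum lies in the $d$-th chaos. It agrees with the old one with probability at least $1-d\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:nojumps}}\label{sec:nojumps}

We recall three classical facts about an infinitesimal array $\xi_{n,i}$, with ordinary limits \cite[Chapters 4 and 5]{GK}.
\begin{enumerate}
\item[(a)] If $\sum_i\xi_{n,i}^2$ is tight, then $\sum_i\xi_{n,i}-c_n$ is tight for suitable constants $c_n$.
\item[(b)] If $\sum_i\xi_{n,i}-c_n$ converges in law, then $\sum_i\Ex[1\wedge(\xi_{n,i}-\operatorname{med}\xi_{n,i})^2]$ is bounded.
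\item[(c)] In case (b), the limit is Gaussian if and only if $\sum_i\Pr(|\xi_{n,i}|>\eta)\to0$ for every $\eta>0$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:nojumps}(1)}

\begin{lemma}\label{lem:insens}
If $F$ has property $(\mathrm G_r)$, then every tight polynomial $W$ of type $(d,r)$ is insensitive.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc}(2), $\sum_i(\Delta_iW)^2$ is tight. Given $X$, the $\Delta_iW$ are independent, and each is a polynomial of degree at most $r$ in $X_i'$. Put $\kappa_i=\Ex[1\wedge(\Delta_iW)^2\mid X]$. By Chebyshev's inequality, applied conditionally on $X$, the sum $\kappa=\sum_i\kappa_i$ is tight.

We first show that for $\eta>0$ and any $\delta=o(1)$,
\begin{align}\label{eq:beta}
\beta:=\sum_{i:\kappa_i\le\delta}\Pr(|\Delta_iW|>\eta\mid X)=o_P(1).
\end{align}
Otherwise $\lim\Pr(\beta>c)>c$ for some $c>0$. Choose $M_j$ with $\lim\Pr(\sum_i(\Delta_iW)^2>M_j)<c\,8^{-j}$. By Markov's inequality, for each $s$ there are an $n$ with $\delta\le1/s$ and a value of $X$ such that
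$$\beta>c\qquad\text{and}\qquad\Pr\Big(\sum_i(\Delta_iW)^2>M_j\Bigm|X\Big)\le2^{-j}\quad\text{for all }j\le s.$$
Condition on these values and let $s\to\infty$. The $\Delta_iW$ with $\kappa_i\le\delta$ form an infinitesimal array whose sum of squares is tight. By (a), $(\mathrm G_r)$, and (c), we get $\beta\to0$ along a subsequence. This contradiction proves \eqref{eq:beta}.

Now let $V$ be spread. We may assume that all its particles have the same size $w$. Put $\bar m=m_V+\ind_V$ on configurations, and $\bar m=0$ on sets with a repeated index. For $1\le s\le w$ and $z\in\Omega$, let
$$\theta(z)=\sum_q\bar m(q\cup\{z\}),\qquad\theta_i=\int_{\Omega_i}\theta\,d\mu,$$
where the sum is over the present configurations $q$ with $s-1$ points that avoid the index of $z$. Plant the points of a particle one at a time. By \eqref{eq:mecke},
$$\int_V\Pr(|W(X^p)-W(X)|>w\eta)\,d\nu(p)\le\sum_{s=1}^w\Ex K_s,\qquad K_s=\int_\Omega\theta(z)\ind\{|W(X^{\{z\}})-W(X)|>\eta\}\,d\mu(z).$$
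To estimate $K_s$ we need the bounds
\begin{align}\label{eq:theta}
\Ex\int\theta^2d\mu=O(1),\qquad\Ex\Big(\sum_i\theta_i\Big)^2=O(1),\qquad\Ex\sum_i\theta_i^2=o(1).
\end{align}
Apply \eqref{eq:mecke} to one factor $\theta(z)$ in each expression. This gives an integral against $\bar m(q\cup\{z\})\,d\nu(q)\,d\mu(z)$, a measure of total mass $O(1)$, with the other factor evaluated at $X^q$. At $X^q$, the mean of $\theta(z')$ is at most $C\sum_u\bar m(u\cup\{z'\})$, summed over the $u\subseteq q$ that avoid the index of $z'$. By \eqref{eq:spread}, this bound is $O(1)$, its integral over $z'\in\Omega$ is $O(1)$, and its integral over any one $\Omega_i$ is $o(1)$, all uniformly. This proves \eqref{eq:theta}.

Choose a positive $\delta=o(1)$ so that $\max_i\theta_i/\delta=o_P(1)$. At most $\kappa/\delta$ indices have $\kappa_i>\delta$. Applying the Cauchy--Schwarz inequality to the other indices gives
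$$K_s\le\Big(\beta\int\theta^2d\mu\Big)^{1/2}+\frac\kappa\delta\max_i\theta_i=o_P(1).$$
Since $K_s\le\sum_i\theta_i$ is bounded in $L^2$, we have $\Ex K_s=o(1)$. This proves \eqref{eq:insens}.
\end{proof}

Now repeat the proof of Theorem \ref{thm:main}, including $T_n$ itself in the family $Z$. Let $T_\infty$ be its limit. Along a subsequence, $T_\infty$ is an almost sure limit of polynomials in the $X_i$, the limits of the Gaussian generators, and the $J(h_j)$. By Proposition \ref{prop:joint}, the family consisting of $T_\infty$, the $X_i$, and the Gaussians is independent of $(\tau,U)$. By Fubini's theorem we can fix a value of $(\tau,U)$ and keep the almost sure convergence. The $J(h_j)$ become constants, so $T_\infty$ has the law of an element of $\cG_{d,r}(F)$. \qed

\subsection{Proof of Theorem \ref{thm:nojumps}(2)}

Fix $\eta\in(0,1]$. By (b) and (c), property $(\mathrm G_r)$ follows once we show that
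\begin{align}\label{eq:polydan}
\Pr(|R(X_1)|>\eta)=o\big(\Ex[1\wedge R(X_1)^2]\big)\quad\text{as }\Ex[1\wedge R(X_1)^2]\to0,
\end{align}
uniformly over polynomials $R(x)=\sum_{k\le r}b_kx^k$. If $F$ has finite support or $R$ is constant, the left side is eventually zero. Otherwise $b\to0$ by \eqref{eq:indep}. Define $t$ by $\sum_k|b_k|t^k=\eta$. Then $t\to\infty$ and $\Pr(|R(X_1)|>\eta)\le\Pr(|X_1|>t)$.

Put $v_k(t)=\Ex[X_1^{2k}\ind\{|X_1|\le t\}]$. The Gram matrix of the variables $X_1^k\ind\{|X_1|\le t\}/\sqrt{v_k(t)}$, $0\le k\le r$, has a nonsingular limit. This is clear if $\Ex[X_1^{2r}]<\infty$. If not, \eqref{eq:dan} still makes all moments of order below $2r$ finite, so the last variable becomes orthogonal to the others. Since $v_k(t)\ge t^{2k-2r}v_r(t)$,
$$\Ex[1\wedge R(X_1)^2]\ge\Ex[R(X_1)^2\ind\{|X_1|\le t\}]\ge c\sum_kb_k^2v_k(t)\ge\frac{c\,\eta^2}{r+1}\,t^{-2r}v_r(t).$$
Now \eqref{eq:dan} gives \eqref{eq:polydan}.

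It remains to attain every element of $\cG_{d,r}(F)$. By \eqref{eq:dan}, $F$ is in the domain of attraction of the normal law. So for suitable $s_n$, the variables $\xi_i=(X_i-\Ex X_1)/s_n$, $i\le n$, satisfy $\sum_i\xi_i\stackrel D\to G_1$, and $\sum_i\xi_i^2\to1$ and $\max_i|\xi_i|\to0$ in probability \cite[Chapter 5]{GK}. By Newton's identities, the multilinear polynomials $k!\sum_{i_1<\cdots<i_k}\xi_{i_1}\cdots\xi_{i_k}$ converge jointly to the Hermite polynomials $H_k(G_1)$. Using disjoint blocks of variables for different Gaussians, we attain every elementary polynomial with $m=0$. A diagonal choice covers the closure. \qed

\section{Conclusion and Future Directions}\label{sec:open}

The description of the limits is exact for arrays with vanishing influences, for sparse Bernoulli variables, for Poisson chaos, for every nondegenerate $F$ satisfying \eqref{eq:dan}, and for one universal $F$. For other prescribed laws, such as the stable laws, Theorem \ref{thm:main} gives the form of every limit but does not say which elements of $\cP_{d,r}(F)$ occur. The answer should depend on the domains of partial attraction to which $F$ belongs. Corollary \ref{cor:poisson} places no bound on the variances, and we have not determined the closure under such a bound. Finally, the proofs use compactness and give no rates of convergence.

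\appendix

\section{Proofs of Technical Lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
We may take $M=1$. In this proof $C$ and $c$ depend only on $d$. For uniform signs $y\in\{\pm1\}^N$, let $X^y$ take its $i$-th coordinate from $X$ if $y_i=1$, and from $X'$ otherwise. Then $X^y$ has the law of $X$, and $P(y)=W(X^y)$ is a polynomial of degree at most $d$ in $y$. By Bonami's inequality \cite[Chapter 9]{OD} and the Paley--Zygmund inequality, $|P(y)|\ge\|P\|_2/2$ with probability at least $c$ over $y$. Hence
\begin{align}\label{eq:cube}
\Pr(\|P\|_2>2)\le C\e.
\end{align}
The vector $(\Delta_iW)_i$ has the law of the vector of changes in $P(y)$ under single flips of $y$. The sum of the squares of these changes has mean at most $4d\|P\|_2^2$ over $y$. This proves (2).

We prove (1) by induction on $d$. For $d=0$, take $\wW=W$ if $|W|\le1$, and $\wW=0$ otherwise. Let $d\ge1$. For $|S|=d$, the coefficient of $\prod_{i\in S}y_i$ in $P$ is $2^{-d}c_S(X_S,X_S')$, where $c_S(x,x')=\int h_S\prod_{i\in S}d(\delta_{x_i}-\delta_{x_i'})$. By \eqref{eq:cube}, there is a fixed $x'$ with $\Pr(\sum_Sc_S(X_S,x_S')^2>4^{d+1})\le C\e$. Replacing $h_S$ by $c_S(\cdot,x_S')$ affects only the terms of lower order. So we may assume that the functions $g_S=4^{-d-1}h_S^2$, $|S|=d$, satisfy
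\begin{align}\label{eq:nonneg}
\Pr\Big(\sum_Sg_S>1\Big)\le C\e.
\end{align}

We now truncate recursively, in the manner of Lata{\l}a and Zinn \cite{LZ}. Put $L=2^{d+1}$ and $g_S^{(d+1)}=g_S$. For $k=d,d-1,\ldots,0$, call a set $T$ of size $k$ \emph{bad} at $x_T$ if
$$m_T(x_T):=\sum_{S\supseteq T}\Ex[g_S^{(k+1)}\mid X_T=x_T]>L.$$
Let $g_S^{(k)}$ equal $g_S^{(k+1)}$ if $S$ contains no bad set of size $k$, and $0$ otherwise. After stage $k$, the conditional sums above, formed with $g^{(k)}$, are at most $L$ for all $|T|\ge k$.

We claim that some set of size $k$ is bad at $X$ with probability at most $C\e$. Let $A$ be an independent uniformly random subset of $[N]$, so that $\bar X=(X_A,X'_{A^c})$ has the law of $X$. Condition on $X$, suppose there is a bad set of size $k$, and let $T$ be the first one. With probability $2^{-k}$ we have $T\subseteq A$, and then
$$\sum_Sg_S(\bar X_S)\ge K:=\sum_{S\supseteq T}g_S^{(k+1)}(X_T,X'_{S\setminus T})\ind\{S\setminus T\subseteq A^c\}.$$
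Conditionally on $X$ and on $T\subseteq A$, we have $\Ex K=2^{k-d}m_T>2$. Grouping pairs $S,S'$ by their intersection, and using the bounds from the earlier stages, gives
$$\Ex K^2\le m_T^2+2^dLm_T\le(1+2^d)m_T^2.$$
By the Paley--Zygmund inequality, $K>1$ with conditional probability at least $c$. The claim now follows from \eqref{eq:nonneg}.

Let $\tilde h_S=h_S\ind\{g_S^{(0)}=g_S\}$. Then $\sum_S\Ex\tilde h_S^2\le C$, and $\tilde h_S=h_S$ for all $S$ outside an event of probability at most $C\e$. Let $W_d$ be the top component in the Hoeffding decomposition of $\sum_S\tilde h_S$, so that $\|W_d\|_2\le C$. Outside that event $W=W_d+W'$, where $W'$ has order at most $d-1$. By Chebyshev's inequality, $\Pr(|W'|>1+C/\sqrt\e)\le C\e$. Apply the induction hypothesis to $W'$, and add $W_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diagram}]
Consider an integral of a product of kernels $g_1,\ldots,g_t$ in which every variable occurs in at least two kernels. Put $\mathsf N(g)=\max_T\sup_{x_T}\|g(x_T,\cdot)\|$, and let $\mathsf N'(g)$ be the same maximum over nonempty $T$ only. Let $g_1\star g_2$ be the product $g_1g_2$, integrated over the variables that occur in these two kernels and no others. By the Cauchy--Schwarz inequality,
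$$(g_1\star g_2)^2\le r_1(b,c_1)^2\,r_2(b,c_2)^2.$$
Here $r_j$ is the norm of $g_j$ in the integrated variables, $b$ lists the remaining common variables, and $c_j$ lists the other variables of $g_j$. Fix any of these variables and integrate the rest, starting with those in $c_2$. This gives $\mathsf N(g_1\star g_2)\le\mathsf N(g_1)\mathsf N(g_2)$, with $\mathsf N'(g_2)$ in place of $\mathsf N(g_2)$ if $b$ is nonempty. Merging kernels repeatedly, we obtain two bounds on the absolute value of the integral.
\begin{enumerate}
\item[(i)] If some variable occurs in $g_1$, $g_2$, and a third kernel, it is at most $\mathsf N'(g_2)\prod_{j\ne2}\mathsf N(g_j)$.
\item[(ii)] If each variable occurs exactly twice, it is at most $\|g_1\star g_2\|\prod_{j\ge3}\|g_j\|$. Moreover $\|g_1\star g_2\|\le\|g_1\|_{\mathrm{op}}\|g_2\|\le\|g_1\|\|g_2\|$, where $g_1$ acts on the shared variables.
\end{enumerate}

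Now expand a joint moment of Gaussian generators, or the expectation in part (2). Partition the $\Omega$-arguments of the kernels into blocks according to equality of indices. A partition contributes the integral of the product of the kernels, with one variable per block, restricted to distinct indices for distinct blocks. The contribution is zero if a block is a singleton, because the kernels are canonical. It is also zero if a block meets a kernel twice.

Let $\bar g(x)$ be the norm of $g(\cdot;x)$ in the particle variables, with $\bar g=|g|$ if $m=0$. By (D), $\mathsf N(\bar g)=O(1)$ and $\mathsf N'(\bar g)=o(1)$. So by (i), every partition with a block of size at least three contributes $o(1)$.

For a partition into pairs, we may drop the restriction to distinct indices at a cost of $o(1)$. To see this, let $\hat g(i_1,\ldots,i_l)$ be the norm of $\bar g$ on $\Omega_{i_1}\times\cdots\times\Omega_{i_l}$. For counting measure, $\mathsf N(\hat g)=O(1)$ and $\mathsf N'(\hat g)=o(1)$. By (ii), the integral with all indices fixed is at most the product of the $\hat g_j$. Sum this over the assignments in which two given blocks have the same index. If the two blocks meet a common kernel, the sum is zero. Otherwise that index occurs in four kernels, and (i) gives $o(1)$.

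It remains to examine the unrestricted integrals over pairings. In part (1), suppose that two kernels share a nonempty proper subset of the variables of one of them. Then the integral is $o(1)$ by (ii) and (P). The other pairings match whole kernels with each other, and they sum to Wick's formula for the covariances of the generators. The method of moments proves (1).

In part (2) we may assume $l\ge1$. Then $D_iY(\bm p)=l\sum g(\bm p;X_i,X_{i_2},\ldots,X_{i_l})$, summed over $i_2,\ldots,i_l$. So $\Ex\sum_{i,j}\Gamma_{ij}^2$ involves four copies of $g$. Copies $1$ and $2$ share their particle variables, and so do copies $3$ and $4$. Copies $1$ and $3$ share the variable with index $i$, and have no particle variable in common. By (ii) and (P), every pairing contributes $o(1)$.
\end{proof}

\end{document}
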